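# A short proof of the sharp mass threshold for focusing Gibbs measures on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Wang determined when the Gibbs measure of the focusing fractional NLS on $\mathbb T^d$, with a mass cutoff, is normalizable, except at the critical mass itself. We give a short, elementary proof of their theorem. The main step is one Gaussian integration by parts, which shows that the partition function is finite whenever the energy is bounded below on the mass ball. This criterion loses nothing in the constants. We therefore also obtain normalizability at the critical mass for every $d\ge1$ and $s>d/2$.

## 1. Introduction

Let $d\ge 1$, $s>d/2$, $p>2$ and $K>0$. On $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ put $e_n(x)=e^{2\pi i n\cdot x}$, $D=\sqrt{-\Delta}$ and $\omega_n=(2\pi|n|)^{2s}$. Define
$$
u=\sum_{n\in\mathbb Z^d\setminus\{0\}}\omega_n^{-1/2}g_ne_n,\qquad
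Z_{p,K}=\mathbb E\Big[e^{\frac1p\|u\|_p^p}\,\mathbf 1_{\{\|u\|_2\le K\}}\Big].
$$
The real and imaginary parts of the $g_n$ are independent $N(0,1)$ variables, so $u$ has the formal density $e^{-\frac12\|D^su\|_2^2}$, as in [LW, (1.2)]. Since $\sum\omega_n^{-1}<\infty$, the series converges in $L^2$ almost surely.

Let $r=2+4s/d$. Let $C_*$ be the best constant in the Gagliardo–Nirenberg inequality
$$
\|f\|_r^r\le C_*\|f\|_2^{r-2}\|D^sf\|_2^2,\qquad f\in H^s(\mathbb R^d).\tag{1}
$$
It is finite by Sobolev embedding and scaling. Define $K_*$ by $C_*K_*^{r-2}=r/2$. If $Q$ is an optimizer of (1) with $\|Q\|_r^r=\frac r2\|D^sQ\|_2^2$, then $K_*=\|Q\|_2$.

**Theorem A** (Liang–Wang [LW]).

1. If $p<r$, then $Z_{p,K}<\infty$ for every $K$.
2. If $p=r$, then $Z_{p,K}<\infty$ for $K<K_*$, and $Z_{p,K}=\infty$ for $K>K_*$.
3. If $p>r$, then $Z_{p,K}=\infty$ for every $K$.

**Theorem B.** For every $d\ge1$ and $s>d/2$, we have $Z_{r,K_*}<\infty$.

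### Previous work

For $d=s=1$, Theorem A is due to Lebowitz–Rose–Speer [LRS], Bourgain [B] and Oh–Sosoe–Tolomeo [OST].

The general proof in [LW] rests on the Boué–Dupuis stochastic control formula. For finiteness it also uses a random frequency cutoff, Fernique's theorem, and a torus version of (1) proved with higher-order difference operators. For divergence it uses a drift built from a stochastic differential equation, and a fractional Leibniz rule. Greco–Li–Liang–Oh–Wang [GLLOW] later found sharp divergence rates by the same variational method.

For $d=s=1$, Theorem B is the main result of [OST]. That proof uses stability for (1), coordinates near the soliton manifold, and spectral analysis of the second variation. Zhang–Zhao–Zong [ZZZ] refined the method to obtain exact tail asymptotics. The case $s\neq1$ is stated as open in [GLLOW, §1.1], and I know of no later solution.

### What is new

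Let $\mathcal P$ be the space of mean-zero trigonometric polynomials, and set
$$
H(h)=\tfrac12\|D^sh\|_2^2-\tfrac1p\|h\|_p^p,\qquad
\mathcal E(K)=\inf\{H(h):h\in\mathcal P,\ \|h\|_2\le K\}\in[-\infty,0].
$$
By Fourier truncation, the infimum is unchanged if all smooth mean-zero $h$ are allowed. The main new step is the implication
$$
\mathcal E(K)>-\infty\quad\Longrightarrow\quad Z_{p,K}<\infty,
$$
with the same $K$ on both sides.

Sections 2–4 contain the entire proof of Theorem A. They use only finite-dimensional Gaussian integrals, Parseval's identity and elementary inequalities. They need no stochastic calculus, concentration theorem, dyadic decomposition or fractional Leibniz rule, and no property of $Q$.

For $s\le1$, which includes the case treated in [OST], Theorem B then takes one more line. For general $s$ it needs an additional deterministic estimate. This is proved in Section 5 and is not used for Theorem A.

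Several ingredients adapt classical ideas. Lemma 1 combines a chemical potential, a Herbst-type differential inequality, and the 2-smoothness of $L^p$ (used for martingale tail bounds by Pinelis [P]). Divergence by shifting along a concentrating profile goes back to [LRS]. We combine it with the symmetry argument from Borell's shift inequality, and periodize the profile as in [GLLOW]. Lemma 4 is a translation-averaged form of Aubin's partition of unity argument [A].

## 2. Bounded energy implies normalizability

**Lemma 1.** Suppose $a,m>0$ satisfy
$$
a\|h\|_p^2\le\|D^sh\|_2^2+m\|h\|_2^2\qquad\text{for all }h\in\mathcal P.\tag{2}
$$
Put $v=\sum_{n\ne0}(\omega_n+m)^{-1}$. Then for $0\le t<1$,
$$
\mathbb E\exp\Big(\frac{ta}2\|u\|_p^2-\frac m2\|u\|_2^2\Big)\le e^{-mv}\,(1-t)^{-(p-1)av}.
$$

*Proof.* The partial sums $u_N$ converge to $u$ in $L^2$, so $\|u\|_p\le\liminf\|u_N\|_p$. By Fatou's lemma we may restrict all sums, including $v$, to $0<|n|\le N$.

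Absorb the factor $e^{-\frac m2\|u\|_2^2}$ into the Gaussian density by rescaling each $g_n$. The left side becomes
$$
\phi(t)\prod_n\Big(1-\frac m{\omega_n+m}\Big)\le \phi(t)\,e^{-mv},
$$
where
$$
\phi(t)=\mathbb E\,e^{tF(z)},\qquad F(z)=\frac a2\|X\|_p^2,\qquad X=\sum_jz_j\psi_j.
$$
Here $z$ is a standard real Gaussian vector, and $\psi_j$ runs through the functions $(\omega_n+m)^{-1/2}e_n$ and $i(\omega_n+m)^{-1/2}e_n$. Note that $\sum_j|\psi_j|^2\equiv2v$. We claim that for $z\neq 0$,
$$
z\cdot\nabla F=2F,\qquad|\nabla F|^2\le2F,\qquad\Delta F\le2(p-1)av.
$$

The first relation is homogeneity. By (2), the norm $\sqrt{2F(z)}$ is at most $|z|$ and hence is 1-Lipschitz, which gives the second. For the third, write $F=\frac a2I^{2/p}$ with $I=\int|X|^p$. The function $I\mapsto I^{2/p}$ is concave, and the Hessian of $|w|^p$ on $\mathbb C=\mathbb R^2$ is at most $p(p-1)|w|^{p-2}$. Therefore
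$$
\Delta F\le\frac ap I^{\frac2p-1}\Delta I
\le 2(p-1)av\;I^{\frac2p-1}\int_{\mathbb T^d}|X|^{p-2}\le2(p-1)av,
$$
where the last step is Hölder's inequality.

The function $F$ is 2-homogeneous and $C^2$ away from $0$, so $\nabla F$ is Lipschitz. Since also $F\le|z|^2/2$, we may integrate by parts for $0\le t<1$:
$$
2\phi'=\mathbb E\big[(z\cdot\nabla F)e^{tF}\big]
=\mathbb E\big[(\Delta F+t|\nabla F|^2)e^{tF}\big]
\le2(p-1)av\,\phi+2t\phi'.
$$
Thus $(\log\phi)'\le(p-1)av/(1-t)$. Integrate this from $\phi(0)=1$. ∎

**Proposition 2.** If $\mathcal E(K)>-\infty$, then $Z_{p,K}<\infty$.

*Proof.* Let $b=-\mathcal E(K)\ge0$. Given $\lambda>1$, define $a,m,t$ by
$$
a=\lambda^{p-2},\qquad \tfrac12mK^2=\big(\tfrac12-\tfrac1p\big)\lambda^p+b,\qquad t=1-\lambda^{-p}.
$$
For $h\in\mathcal P$ with $\|h\|_2=K$, Young's inequality and $H(h)\ge-b$ give
$$
\tfrac a2\|h\|_p^2\le\tfrac1p\|h\|_p^p+\big(\tfrac12-\tfrac1p\big)\lambda^p
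\le\tfrac12\|D^sh\|_2^2+\tfrac m2\|h\|_2^2.\tag{3}
$$
By homogeneity, (2) holds.

On the event $\Omega_\lambda=\{\|u\|_p>\lambda,\ \|u\|_2\le K\}$ we have
$$
\tfrac{ta}2\|u\|_p^2-\tfrac m2\|u\|_2^2\ge\tfrac1p\lambda^p-b-\tfrac12.
$$
Markov's inequality and Lemma 1 give
$$
e^{\lambda^p/p}\,\mathbb P(\Omega_\lambda)\le\exp\Big(b+\tfrac12-v\big[m-p(p-1)\lambda^{p-2}\log\lambda\big]\Big).
$$
Let $\lambda$ be large. Since $m\asymp\lambda^p$, the square bracket is at least $m/2$. Moreover,
$$
mv\ge\tfrac12\#\{n\ne0:\omega_n\le m\}\gtrsim m^{d/(2s)}.
$$
Hence $e^{\lambda^p/p}\,\mathbb P(\Omega_\lambda)\le\exp(-c\lambda^{pd/(2s)})$ for some $c>0$ and all large $\lambda$. Consequently
$$
Z_{p,K}=\mathbb P(\|u\|_2\le K)+\int_0^\infty\lambda^{p-1}e^{\lambda^p/p}\,\mathbb P(\Omega_\lambda)\,d\lambda<\infty.\qquad∎
$$

## 3. Unbounded energy implies divergence

**Proposition 3.** If $\mathcal E(K')=-\infty$ for some $K'<K$, then $Z_{p,K}=\infty$.

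*Proof.* Let $\eta=K-K'$ and $S=\{\|u\|_2\le\eta\}$. For large $N$, the independent events $\|u_N\|_2\le\eta/2$ and $\|u-u_N\|_2\le\eta/2$ both have positive probability. So $\mathbb P(S)>0$.

Take $h\in\mathcal P$ with $\|h\|_2\le K'$. Translating finitely many Gaussian coordinates gives
$$
Z_{p,K}=\mathbb E\Big[\mathbf 1_{\{\|u+h\|_2\le K\}}\exp\Big(\tfrac1p\|u+h\|_p^p-\operatorname{Re}\langle u,D^{2s}h\rangle-\tfrac12\|D^sh\|_2^2\Big)\Big].
$$
The indicator equals $1$ on $S$. By convexity of $|\cdot|^p$, the exponent is at least $-H(h)+\ell(u)$, where $\ell(u)=\operatorname{Re}\langle u,|h|^{p-2}h-D^{2s}h\rangle$. Since $u$ and $-u$ have the same law,
$$
Z_{p,K}\ge e^{-H(h)}\,\mathbb E\big[\mathbf 1_S\cosh\ell(u)\big]\ge e^{-H(h)}\,\mathbb P(S).
$$
Take the supremum over $h$. ∎

## 4. The energy, and the proof of Theorem A

Fix a real $\chi\in C_c^\infty((0,1)^d)$ with $\|\chi\|_2=1$, and put
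$$
w_n=\int_{\mathbb R^d}(2\pi|n+\xi|)^{2s}\,|\hat\chi(\xi)|^2\,d\xi.
$$
By dominated convergence, $w_n/\omega_n\to1$ as $|n|\to\infty$. So for each $\varepsilon>0$ we have $w_n\le(1+\varepsilon)\omega_n+C_\varepsilon$ for all $n$.

**Lemma 4.** For $h\in\mathcal P$, we have $\|h\|_r^r\le C_*\|h\|_2^{r-2}\sum_nw_n|\hat h(n)|^2$.

*Proof.* For $y\in\mathbb T^d$, define $f_y(x)=\chi(x)h(x+y)$ on $\mathbb R^d$. Then $\hat f_y(\xi)=\sum_n\hat h(n)e_n(y)\hat\chi(\xi-n)$. Parseval's identity in $y$ gives
$$
\int_{\mathbb T^d}\|f_y\|_2^2\,dy=\|h\|_2^2,\qquad
\int_{\mathbb T^d}\|D^sf_y\|_2^2\,dy=\sum_nw_n|\hat h(n)|^2.
$$
Viewing $\chi$ as a function on $\mathbb T^d$, we have $|h(x)|^2=\int_{\mathbb T^d}|\chi(x-y)h(x)|^2dy$. Apply Minkowski's inequality in $L^{r/2}(\mathbb T^d)$, then (1) and Hölder's inequality:
$$
\|h\|_r^2\le\int\|f_y\|_r^2\,dy
\le C_*^{2/r}\Big(\int\|f_y\|_2^2\,dy\Big)^{1-2/r}\Big(\int\|D^sf_y\|_2^2\,dy\Big)^{2/r}.\qquad∎
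$$

**Proof of Theorem A: finiteness.** For $h\in\mathcal P$ with $\|h\|_2\le K$, Lemma 4 gives
$$
\tfrac1r\|h\|_r^r\le\tfrac12(K/K_*)^{r-2}\Big((1+\varepsilon)\|D^sh\|_2^2+C_\varepsilon K^2\Big).\tag{4}
$$
If $p=r$ and $K<K_*$, take $\varepsilon$ small. If $p<r$, combine (4) with $\|h\|_p^p\le\delta\|h\|_r^r+C_\delta$ and take $\delta$ small. In both cases $\mathcal E(K)>-\infty$, and Proposition 2 applies.

**Proof of Theorem A: divergence.** Choose $0<K'<K$, with $K'>K_*$ if $p=r$. Choose $f\in C_c^\infty(\mathbb R^d)$ with $\|f\|_2=K'$. If $p=r$, then by the definition of $C_*$ and density we can also require
$$
\tfrac1r\|f\|_r^r>\tfrac12\|D^sf\|_2^2.
$$

Periodize $N^{d/2}f(Nx)$. For large $N$ the integer translates have disjoint supports, and the Fourier coefficients of the periodization are $N^{-d/2}\hat f(n/N)$. Subtract the mean, which is $O(N^{-d/2})$, and call the result $h_N$. Then $\|h_N\|_2\le K'$ and
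$$
\|h_N\|_p^p=N^{d(p-2)/2}\big(\|f\|_p^p+o(1)\big).
$$
By convergence of Riemann sums,
$$
\|D^sh_N\|_2^2=N^{2s-d}\sum_n|2\pi n/N|^{2s}|\hat f(n/N)|^2=N^{2s}\big(\|D^sf\|_2^2+o(1)\big).
$$
The exponent $d(p-2)/2$ equals $2s$ if $p=r$ and exceeds it if $p>r$. In both cases $H(h_N)\to-\infty$, and Proposition 3 applies. This completes the proof of Theorem A. ∎

**Proof of Theorem B for $s\le1$.** Since $|\hat\chi|^2$ is an even probability density, Jensen's inequality gives
$$
w_n\le\big(4\pi^2|n|^2+\|\nabla\chi\|_2^2\big)^s\le\omega_n+\|\nabla\chi\|_2^{2s}.
$$
So (4) holds with $\varepsilon=0$. Hence $\mathcal E(K_*)>-\infty$, and Proposition 2 applies. ∎

## 5. The critical mass for all $s>d/2$

In this section $p=r$ and $q=p/(p-1)<2$. By Proposition 2, Theorem B follows once we show that $\mathcal E(K_*)>-\infty$.

Write $\|f\|_{H^s}^2=\|D^sf\|_2^2+\|f\|_2^2$. Define $\lambda_0$ by $(1-\frac2p)\lambda_0^p=K_*^2$, and put $A=\lambda_0^{2-p}$. By (1), the Euclidean energy is nonnegative when $\|f\|_2=K_*$. So the computation (3), with $\lambda=\lambda_0$, $b=0$ and $m=1$, gives
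$$
\|f\|_p^2\le A\|f\|_{H^s}^2\qquad\text{on }\mathbb R^d.\tag{5}
$$
Let $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$, with Lebesgue measure.

**Lemma 5.** There are $C$ and $L_0$ such that, for all $L\ge L_0$ and all smooth $h$ on $\mathbb T_L$,
$$
\|h\|_p^2\le(A+CL^{-2s})\|h\|_{H^s}^2.
$$

**Proof of Theorem B, assuming Lemma 5.** Let $0\neq h\in\mathcal P$ with $\|h\|_2\le K_*$, and define $L$ by $\|h\|_p^p=L^{2s}\lambda_0^p$. If $L<L_0$, then $H(h)\ge-L_0^{2s}\lambda_0^p/p$.

Otherwise, apply Lemma 5 to $L^{-d/2}h(\cdot/L)$, whose $L^p$ norm is $\lambda_0$. This gives
$$
\lambda_0^p-C'L^{-2s}\le\frac{\lambda_0^2}{A+CL^{-2s}}\le L^{-2s}\|D^sh\|_2^2+\big(1-\tfrac2p\big)\lambda_0^p.
$$
Multiplying by $L^{2s}$ yields $2H(h)\ge-C'$. Thus $\mathcal E(K_*)>-\infty$. ∎

**Proof of Lemma 5.** We pass to the dual inequality, truncate its kernel, and cut the torus open where this costs almost nothing.

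*Step 1: the kernel.* Let $G$ be the inverse Fourier transform of $\sigma(\xi)=(1+|2\pi\xi|^{2s})^{-1}\in L^1(\mathbb R^d)$. It is real, even and bounded. It also satisfies the standard estimate
$$
|G(x)|\le C|x|^{-d-2s}.\tag{6}
$$
To see this, note that $|\partial^\alpha(\sigma-1)|\le C_\alpha|\xi|^{2s-|\alpha|}$ for all $\alpha$ and $\xi\ne0$. Fix $\zeta\in C_c^\infty$ equal to $1$ near $0$. Given $x\ne0$, let $\sigma_1(\xi)=(\sigma(\xi)-1)\zeta(|x|\xi)$. Then $\|\sigma_1\|_1\le C|x|^{-d-2s}$. The function $\sigma-\sigma_1$ is smooth and equals $1$ for $|\xi|\le c/|x|$. Its derivatives of a fixed order $k>d+2s$ therefore have $L^1$ norm at most $C|x|^{k-d-2s}$. Integrating by parts $k$ times in this piece proves (6).

*Step 2: duality.* Let $\varphi$ be bounded and compactly supported on $\mathbb R^d$, and put $f=G*\varphi$. Then $\|f\|_{H^s}^2=\langle\varphi,f\rangle\le\|\varphi\|_q\|f\|_p$. So (5) gives
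$$
\langle\varphi,G*\varphi\rangle_{\mathbb R^d}\le A\|\varphi\|_q^2.\tag{7}
$$
On $\mathbb T_L$, convolution with a kernel on $\mathbb R^d$ will mean convolution with its periodization. Thus convolution with $G$ is again $(1+D^{2s})^{-1}$. By Cauchy–Schwarz,
$$
|\langle\varphi,h\rangle_{\mathbb T_L}|^2\le\langle\varphi,G*\varphi\rangle_{\mathbb T_L}\|h\|_{H^s}^2.
$$
It therefore suffices to prove that, for bounded $\varphi$ on $\mathbb T_L$ with $\|\varphi\|_q=1$,
$$
\langle\varphi,G*\varphi\rangle_{\mathbb T_L}\le A+O(L^{-2s}).\tag{8}
$$

*Step 3: truncation.* On both $\mathbb R^d$ and $\mathbb T_L$, Young's convolution inequality gives
$$
|\langle\varphi,\kappa*\psi\rangle|\le\|\kappa\|_{p/2}\|\varphi\|_q\|\psi\|_q.
$$
Put $\gamma=d(1-2/p)>0$, $R=L^{2s/(2s+\gamma)}$ and $G_R=G\mathbf 1_{\{|x|\le R\}}$. Note that $L/R$ is a positive power of $L$.

By (6), both $G-G_R$ and its periodization have $L^1$ norm $O(R^{-2s})$ and $L^\infty$ norm $O(R^{-d-2s})$. Hence both have $L^{p/2}$ norm $O(R^{-2s-\gamma})=O(L^{-2s})$. It follows that (7) holds for $G_R$ with the constant $A'=A+CL^{-2s}$, and that it suffices to prove (8) for $G_R$.

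Write $B(\varphi,\psi)=\langle\varphi,G_R*\psi\rangle_{\mathbb T_L}$ and $M=\|G\|_{L^{p/2}(\mathbb R^d)}$. For large $L$ we have $2R<L$, so $|B(\varphi,\psi)|\le M\|\varphi\|_q\|\psi\|_q$.

*Step 4: cutting the torus.* Since $q<2$, we can fix $\delta\in(0,1)$ with $3M\delta^{2/q-1}\le A/2$. Let $\Gamma\subset\mathbb T_L$ be the image of the boundary of $[0,L]^d$, and set
$$
U_j=\{x:\operatorname{dist}(x,\Gamma)\le jR\},\qquad
\varepsilon_j=\int_{U_j}|\varphi|^q,\qquad
J=\Big\lfloor\frac{\delta L}{2dR}\Big\rfloor.
$$
Take $L$ large enough that $J\ge2$. Since $|U_J|\le\delta L^d$, averaging over translates of $\varphi$ shows that we may assume $\varepsilon_J\le\delta$.

For $1\le j<J$, split $\varphi=\varphi_1+\varphi_2$ with $\varphi_2=\varphi\mathbf 1_{U_j}$. The function $\varphi_1$ vanishes within distance $R$ of $\Gamma$, and $G_R$ has range $R$. So $B(\varphi_1,\varphi_1)$ equals the Euclidean form of $G_R$ evaluated at $\varphi_1\mathbf 1_{[0,L]^d}$. Hence
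$$
B(\varphi_1,\varphi_1)\le A'(1-\varepsilon_j)^{2/q}\le A'(1-\varepsilon_j).
$$
The three terms of $B(\varphi,\varphi)$ that contain $\varphi_2$ involve only the values of $\varphi$ on $U_{j+1}$. Their sum is at most $3M\varepsilon_{j+1}^{2/q}\le\frac12A'\varepsilon_{j+1}$. Thus $\theta=B(\varphi,\varphi)/A'-1$ satisfies
$$
\theta\le\tfrac12\varepsilon_{j+1}-\varepsilon_j\qquad(1\le j<J).
$$
If $\theta>0$, then $\varepsilon_{j+1}\ge2\varepsilon_j$ for all these $j$, and so $\theta\le\frac12\varepsilon_2\le2^{1-J}$. In every case, therefore,
$$
B(\varphi,\varphi)\le A'(1+2^{1-J}).
$$
Since $J$ grows like a positive power of $L$, we have $2^{1-J}=O(L^{-2s})$. This proves (8). ∎
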